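\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\In}{\mathrm{In}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Stab}{Stab}

\title{Optimal stability ranges for families of Coxeter groups}
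\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hepworth proved that the Coxeter groups $W_n$ obtained by adding a growing tail to a finite diagram satisfy homological stability with slope $1/2$. For every odd prime $p$ and every $n$ we find the best $p$-local stable range that holds for all such families. Its slope is $2-2/p-2/p^2$, which exceeds $1$. We then show, at every prime including $2$, that no individual family beats the general range by more than an additive constant. We also extend Hepworth's theorem to the Iwahori--Hecke algebras of all these families. The ranges come from filtering the bar complex by supports, and the result on individual families comes from a transfer argument on the Davis complex.
\end{abstract}

\maketitle

\section{Introduction}

When a family of groups satisfies homological stability, one wants to know exactly where the stable range ends. This paper answers that question, one prime at a time, for the families of Coxeter groups introduced by Hepworth~\cite{Hep}.

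Let $\Gamma_1$ be a finite Coxeter diagram, with arbitrary labels, and choose a vertex $s_1$. For $n\geqslant2$ obtain $\Gamma_n$ from $\Gamma_{n-1}$ by joining a new vertex $s_n$ to $s_{n-1}$ with an unlabelled edge. Let $\Gamma_0$ be $\Gamma_1$ with $s_1$ removed. By a \emph{sequence} we always mean a sequence $(\Gamma_n)$ of this form. Its Coxeter groups $W_0\subset W_1\subset\cdots$ are usually infinite. The main theorem of~\cite{Hep} states that the stabilization map
\begin{equation}\label{stab}
H_l(BW_{n-1};M)\longrightarrow H_l(BW_n;M)
\end{equation}
is an isomorphism for $2l\leqslant n$ and all constant coefficients $M$.

For $M=\F_2$ the symmetric groups show that this cannot be improved. Let $p$ be an odd prime, and set
\[
\nu_k=(2p-2)k-\lfloor k/p\rfloor-\lceil k/p\rceil .
\]
Given $n\geqslant1$, write $n+1=pk+r$ with $0\leqslant r<p$, and define
\[
g_p(n)=\begin{cases}
\nu_k & \text{if } r=0,\\
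\nu_k+3 & \text{if } r=1\text{ or }r=2,\\
\nu_k+2p-3 & \text{if } r=3, \text{ or if } p=5\text{ and }r=4,\\
\nu_{k+1} & \text{otherwise.}
\end{cases}
\]

\begin{main}
Let $p$ be an odd prime and let $n\geqslant1$.
\begin{enumerate}
\item For every sequence and every $\Z_{(p)}$-module $M$, the map \eqref{stab} is an isomorphism in degrees $l<g_p(n)$.
\item There is a sequence for which \eqref{stab} is not an isomorphism when $l=g_p(n)$ and $M=\F_p$.
\end{enumerate}
\end{main}

The table shows the first degree in which stability can fail. The row $p=2$ is Hepworth's range.
\[
\begin{array}{c|cccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
p=2&1&2&2&3&3&4&4&5&5&6&6&7\\
p=3&3&3&6&6&7&10&10&10&13&13&13&16\\
p=5&3&7&7&7&10&10&14&14&15&18&18&22\\
p=7&3&11&11&11&11&11&14&14&22&23&23&23
\end{array}
\]

\subsection*{Linear ranges}
Put $\lambda_2=1/2$, and $\lambda_p=2-2/p-2/p^2$ for odd $p$. Inverting $2$ more than doubles the slope of the stable range.

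\begin{corollary}\label{linear}
If $p$ is odd and $M$ is a $\Z_{(p)}$-module, then \eqref{stab} is an isomorphism for $l\leqslant\lambda_p(n+1)-2$. If $M$ is a $\Z[\frac12]$-module, then it is an isomorphism for $l\leqslant10n/9$.
\end{corollary}

The groups of type $\ty A$, $\ty B$ and $\ty D$ have the $p$-local homology of symmetric groups when $p$ is odd. Their ranges, and the numbers $\nu_k$, can be read off from Nakaoka's calculations~\cite{Nak1,Nak2}, and we claim nothing new for them. Other sequences can have a shorter range. The two middle cases in the definition of $g_p(n)$ are forced by the dihedral groups and by the groups of type $\ty D_p$ and $\ty H_4$.

Hepworth's theorem has been extended to twisted coefficients by Krannich~\cite{Kra}, and Boyd~\cite{Boyd} proved its analogue for Artin monoids. Kitchloo~\cite{Kit} recently gave another proof of stability for the Weyl groups of Kac--Moody families, without an explicit range. At odd primes, Akita~\cite{Aki} showed that the $p$-local homology of a Coxeter group vanishes in degrees $1,\ldots,2p-4$ when the orders $m_{st}$ are prime to $p$. We know of no earlier range of slope greater than $1/2$ for general sequences.

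\subsection*{Individual sequences}
The main theorem leaves open whether some particular sequence stabilizes much faster than the rest. None does.

\begin{theorem}\label{every}
Let $p$ be any prime, and take any sequence. Let $c$ be the number of vertices of $\Gamma_0$. Suppose that $m\geqslant2c+2$ and that $H_l(B\Sigma_{m-1};\F_p)\to H_l(B\Sigma_m;\F_p)$ is not surjective. Then $H_l(BW_{n-1};\F_p)\to H_l(BW_n;\F_p)$ is not surjective for some $n$ with $m-2c\leqslant n+1\leqslant m$.
\end{theorem}

\begin{corollary}\label{slope}
Fix any prime $p$ and any sequence. Let $n(l)\geqslant0$ be the least integer such that stabilization is an isomorphism on mod $p$ homology in degrees at most $l$ for all $n>n(l)$. Then $n(l)=l/\lambda_p+O(1)$ as $l\to\infty$.
\end{corollary}

We do not determine the bounded term for each individual sequence. The proof of Theorem~\ref{every} has one further consequence, which does not involve a tail.

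\begin{corollary}\label{inject}
If $\Sigma_m$ is a standard parabolic subgroup of type $\ty A_{m-1}$ in a finitely generated Coxeter group $W$, then $H_*(B\Sigma_m;\F_p)\to H_*(BW;\F_p)$ is injective for every prime $p$.
\end{corollary}

\subsection*{Iwahori--Hecke algebras}
Let $\Bbbk$ be a commutative ring and let $q\in\Bbbk^\times$. Write $\cH_n$ for the Iwahori--Hecke algebra of $\Gamma_n$ with parameter $q$, and $\one$ for its trivial module. Hepworth~\cite{HepHecke} proved stability for these algebras in type $\ty A$, and asked in section~1.5 of that paper whether it holds for more general sequences. Moselle~\cite{Mos} treated type $\ty B$. Our method reduces the general case to type $\ty A$.

\begin{theorem}\label{hecke}
For every sequence, the map $\Tor_l^{\cH_{n-1}}(\one,\one)\to\Tor_l^{\cH_n}(\one,\one)$ is an isomorphism for $2l\leqslant n$.
\end{theorem}

Taking $q=1$ recovers the main theorem of~\cite{Hep}.

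\subsection*{Overview of the proof}
First, we filter the relative chains of $(BW_n,BW_{n-1})$ according to which generators occur in a simplex. Each quotient is a tensor product. One factor computes the sign-twisted homology of a finite parabolic subgroup, and the other computes the relative homology of two symmetric groups. This is a chain-level version of the decomposition of $BW$ given by the Davis complex~\cite{Davis}. It may also be viewed as a cell structure over the symmetric groups, in the spirit of~\cite{GKRW}.

Second, we separate the subdiagrams that remain of finite type however long the tail becomes. These reduce to symmetric groups, an observation that also underlies~\cite{Kit}. The others contribute only through the first five vertices of the tail, and we estimate them using the classification of finite Coxeter groups.

Third, for Theorem~\ref{every}, we construct homology operations by intersecting with the fixed sets of parabolic subgroups of type $\ty A_{p-1}^k$ in the Davis complex. Ebert and Giansiracusa~\cite{EG} used strata of moduli spaces of curves in a similar way. To see that our operations detect the homology of symmetric groups, we adapt the transfer argument of Kahn and Priddy~\cite{KP}.

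\subsection*{Outline of the paper}
Section~\ref{s:notation} fixes notation and section~\ref{s:prelim} sets up the filtration. Sections~\ref{s:sym} and~\ref{s:K} estimate the two tensor factors. Section~\ref{s:sharp} gives the sequences that attain the bound, and section~\ref{s:davis} constructs the homology operations. The results above are deduced in section~\ref{s:completion}.

\section{Notation}\label{s:notation}

All Coxeter systems $(W,S)$ have finite rank, and we write $H_*(G)$ for $H_*(BG)$. A subset $T\subset S$ is identified with the full subdiagram on it, and is \emph{spherical} if the subgroup $W_T$ that it generates is finite. We write $T\sqcup T'$ for the union of disjoint subsets that are joined by no edge. General references are \cite{Davis} and \cite{Hum}.

The vertex set of $\Gamma_n$ is $S_n=S_0\cup\{s_1,\ldots,s_n\}$. For $U\subset S_0$ and $j\geqslant0$ we put
\[
U_j=U\cup\{s_1,\ldots,s_j\}.
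\]

\begin{definition}
The Iwahori--Hecke algebra $\cH_T$ of $T\subset S$ has its standard $\Bbbk$-basis $h_w$, $w\in W_T$, with $(h_s-q)(h_s+1)=0$. Each $h_s$ acts on $\one$ by $q$. Let $C(T)$ be the normalised bar complex that computes $\Tor_*^{\cH_T}(\one,\one)$. It has basis the symbols $[h_{w_1}|\cdots|h_{w_l}]$ with $w_i\in W_T\setminus\{e\}$. When $q=1$ it computes $H_*(W_T;\Bbbk)$. Put $\partial C(T)=\sum_{T'\subsetneq T}C(T')$, and define
\[
K(T)=C(T)/\partial C(T),\qquad
\cE_n=C(S_n)/C(S_{n-1}),\qquad
R_m=C(\ty A_{m-1})/C(\ty A_{m-2}).
\]
Here $n\geqslant1$ and $m\geqslant2$. We also put $R_1=0$ and $R_0=\Bbbk/0$.
\end{definition}

\begin{definition}
For a complex given as a quotient $C/C'$, the \emph{range} $\rho(C/C')$ is the least $l$ for which $H_l(C')\to H_l(C)$ is not an isomorphism. It is $\infty$ if there is no such $l$.
\end{definition}

By the long exact sequence, $\rho(C/C')\geqslant d$ if and only if $H_l(C/C')=0$ for $l<d$ and $H_d(C)\to H_d(C/C')$ is onto. In particular, $\rho(C/C')\geqslant d$ whenever $H_l(C/C')=0$ for $l\leqslant d$.

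We use the K\"unneth theorem in the following form. If bounded below complexes of free modules $C$ and $D$ have no homology below degrees $a$ and $b$, then $C\otimes D$ has none below degree $a+b$, and $H_{a+b}(C\otimes D)=H_a(C)\otimes H_b(D)$.

\section{Algebraic preliminaries}\label{s:prelim}

In this section $\Bbbk$ and $q$ are arbitrary. The \emph{support} of $[h_{w_1}|\cdots|h_{w_l}]$ is the smallest $T$ such that $W_T$ contains every $w_i$. The differential does not enlarge supports. Let $\cA$ be a family of subsets of $S$ that contains every set lying between two of its members. Then the symbols with support in $\cA$ form a basis of a subquotient $C\langle\cA\rangle$ of $C(S)$. This has a finite filtration with quotients $K(T)$, $T\in\cA$.

\begin{lemma}\label{shuffle}
Let $\cA$ and $\cA'$ be such families of subsets of $T$ and $T'$, where $T\sqcup T'\subset S$. The shuffle product gives a quasi-isomorphism
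\[
C\langle\cA\rangle\otimes C\langle\cA'\rangle\longrightarrow C\langle\{A\sqcup A'\mid A\in\cA,\ A'\in\cA'\}\rangle .
\]
Moreover $\rho(K(T\sqcup T'))\geqslant\rho(K(T))+\rho(K(T'))$.
\end{lemma}

\begin{proof}
The shuffle product $C(A)\otimes C(A')\to C(A\sqcup A')$ is a quasi-isomorphism by the Eilenberg--Zilber theorem, and it takes unions of supports. Filter both sides by supports. Induction on $|A|+|A'|$ shows that $K(A)\otimes K(A')\to K(A\sqcup A')$ is a quasi-isomorphism, and the first claim follows. The second follows from the K\"unneth theorem, because a product of cycles of $C(T)$ and $C(T')$ is a cycle of $C(T\sqcup T')$.
\end{proof}

The next proof uses the Hecke analogue of the Coxeter complex, due to Deodhar~\cite{Deo} and Mathas~\cite{Mat}.

\begin{proposition}\label{K}
If $T$ is not spherical then $K(T)$ is acyclic. If $T$ is spherical then $H_l(K(T))=0$ for $l<|T|$, and when $q=1$ we have
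\[
H_l(K(T))\cong H_{l-|T|}(W_T;\sgn),
\]
where $\sgn$ is the sign representation over $\Bbbk$.
\end{proposition}

\begin{proof}
For $A\subset T$ let $B(A)=\cH_T\otimes C(A)$, a subcomplex of the bar resolution $B(T)$ of $\one$. Since $\cH_T$ is free over $\cH_A$, this is a free resolution of $M(A)=\cH_T\otimes_{\cH_A}\one$. Let $\widetilde K=B(T)/\sum_{A\subsetneq T}B(A)$. It is a complex of free $\cH_T$-modules with $\one\otimes_{\cH_T}\widetilde K=K(T)$. The inclusions, with the usual signs, give a sequence
\[
0\to B(\emptyset)\to\bigoplus_{|A|=1}B(A)\to\bigoplus_{|A|=2}B(A)\to\cdots\to B(T)\to\widetilde K\to0 .
\]
It is exact, as one checks one support at a time. So $\widetilde K$ is quasi-isomorphic to the complex $M_\bullet$ that has $M(A)$ in degree $|T|-|A|$.

Let $\In(w)=\{s\in T\mid\ell(ws)<\ell(w)\}$. The module $M(A)$ has basis the $h_w\otimes1$ with $\In(w)\cap A=\emptyset$. For any other $w$, the element $h_w\otimes1$ is a multiple of a basis element of smaller length. Filter $M_\bullet$ by length. The associated graded is a direct sum over $w\in W_T$, and the summand for $w$ is the augmented cochain complex of the simplex on $T\setminus\In(w)$. This is acyclic unless $\In(w)=T$, which happens exactly when $W_T$ is finite and $w$ is its longest element.

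Thus $\widetilde K$ is contractible if $W_T$ is infinite. Otherwise it is homotopy equivalent to a free resolution of a module of rank one, shifted up by $|T|$. When $q=1$ that module is spanned by $\sum_w\sgn(w)w\in M(\emptyset)$, and so it is $\sgn$.
\end{proof}

\begin{proposition}\label{filtration}
Take any total order on the pairs $(U,j)$, with $U\subset S_0$ and $0\leqslant j\leqslant n$, that refines the product of inclusion and $\leqslant$. Then $\cE_n$ has a filtration indexed by these pairs, and the shuffle product gives a quasi-isomorphism from $K(U_j)\otimes R_{n-j}$ to the quotient indexed by $(U,j)$.
\end{proposition}

\begin{proof}
The complex $\cE_n$ is spanned by the symbols whose support $T$ contains $s_n$. Assign to $T$ the set $U=T\cap S_0$ and the largest $j\leqslant n$ with $s_1,\ldots,s_j\in T$. Shrinking $T$ cannot increase either, so we obtain a filtration.

For $j=n$ the only possible support is $U_n$. For $j=n-1$ there is none, in agreement with $R_1=0$. For $j\leqslant n-2$ the supports are the sets $U_j\sqcup A$ with $s_n\in A\subset\{s_{j+2},\ldots,s_n\}$. The last set has type $\ty A_{n-j-1}$, so Lemma~\ref{shuffle} applies.
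\end{proof}

\begin{proposition}\label{criterion}
Let $\cU$ be a family of subsets of $S_0$ that is closed under taking subsets. Suppose that
\begin{enumerate}
\item $\rho(C(U_n)/C(U_{n-1}))\geqslant d$ for $U\in\cU$, and
\item $\rho(K(U_j))+\rho(R_{n-j})\geqslant d$ for $U\notin\cU$ and $0\leqslant j\leqslant n$.
\end{enumerate}
Then $\rho(\cE_n)\geqslant d$.
\end{proposition}

\begin{proof}
Call a subcomplex $F\subset\cE_n$ \emph{good} if $H_l(F)=0$ for $l<d$, and the image of $H_d(F)$ in $H_d(\cE_n)$ lies in the image of $H_d(C(S_n))$. We must show that $\cE_n$ is good.

By (1), the subcomplex $Z(U)=C(U_n)/C(U_{n-1})$ of $\cE_n$ is good for $U\in\cU$. For a family $\cV\subset\cU$ closed under subsets, let $Z(\cV)=\sum_{U\in\cV}Z(U)$. If $U$ is maximal in $\cV$, then $Z(\cV)=Z(\cV\setminus\{U\})+Z(U)$, and the two summands intersect in $Z(\{U'\mid U'\subsetneq U\})$. The Mayer--Vietoris sequence and induction on $|\cV|$ show that $Z(\cV)$ is good.

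Order the pairs $(U,j)$ so that those with $U\in\cU$ come first. Then $Z(\cU)$ is a stage of the filtration. Let $F\subset F'$ be consecutive stages from there on, with $F$ good and $F'/F\simeq K(U_j)\otimes R_{n-j}$. By (2), $F'/F$ has no homology below degree $d$. Moreover $H_d(F'/F)$ is spanned by the images of products of a cycle of $C(U_j)$ and a cycle of $C(\{s_{j+2},\ldots,s_n\})$. Such a product is a cycle of $C(S_n)$ whose image in $\cE_n$ lies in $F'$. Hence $F'$ is good.
\end{proof}

\section{The symmetric groups}\label{s:sym}

For a based CW-complex $Z$ let $D_kZ=(E\Sigma_k)_+\wedge_{\Sigma_k}Z^{\wedge k}$. Classes in the homology of $D_kZ$ have \emph{weight} $k$. We use two classical results.

\begin{theorem}[Nakaoka~\cite{Nak1}]\label{nakaoka}
The map $H_*(\Sigma_{m-1})\to H_*(\Sigma_m)$ is injective for all constant coefficients.
\end{theorem}

\begin{theorem}[{\cite[I.4.1]{CLM}, \cite[IX.2.1]{BMMS}}]\label{free}
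The algebra $\bigoplus_{k\geqslant0}\widetilde H_*(D_kZ;\F_p)$ is free graded-commutative on the classes $Q^Iz$. Here $z$ runs through a homogeneous basis of $\widetilde H_*(Z;\F_p)$, and $Q^I$ runs through the admissible composites of Dyer--Lashof operations that satisfy the excess condition for the degree of $z$. The operations are natural in $Z$.
\end{theorem}

For odd $p$ this means that $Q^I=\beta^{\epsilon_1}Q^{a_1}\cdots\beta^{\epsilon_h}Q^{a_h}$, where $h\geqslant0$, $\epsilon_i\in\{0,1\}$ and $a_i\leqslant pa_{i+1}-\epsilon_{i+1}$, and where each $Q^a$ is applied to a class of degree less than $2a$. The operation $\beta^\epsilon Q^a$ adds $2a(p-1)-\epsilon$ to the degree and multiplies the weight by $p$.

Take $Z=S^0$, with generator $\sigma$. Then the algebra is $\bigoplus_mH_*(\Sigma_m;\F_p)$, and stabilization is multiplication by $\sigma$. Its quotient by $\sigma$ is
\[
\cQ=\bigoplus_{k\geqslant0}H_*(\Sigma_{pk},\Sigma_{pk-1};\F_p),
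\]
with $\F_p$ as the term $k=0$. It is free on the $Q^I\sigma$ with $I$ nonempty. In particular, stabilization into $\Sigma_m$ is an isomorphism mod $p$ when $p\nmid m$. For $p=2$ the class $(Q^1\sigma)^k$ is nonzero in $H_k(\Sigma_{2k},\Sigma_{2k-1};\F_2)$.

\begin{proposition}\label{R}
Let $p$ be odd, $q=1$, and $\Bbbk=\Z_{(p)}$ or $\F_p$. If $p\nmid m$ then $R_m$ is acyclic. The lowest nonzero homology of $R_{pk}$ is in degree $\nu_k$, and $\rho(R_{pk})=\nu_k$.
\end{proposition}

\begin{proof}
By finite generation and Theorem~\ref{nakaoka}, it suffices to show that the weight $pk$ part of $\cQ$ begins in degree $\nu_k$. Define the \emph{deficit} of a class of weight $pk$ and degree $l$ to be $(2p-2)k-l$. It is additive on products.

Among the generators of weight $p$, the class $\alpha=\beta Q^1\sigma$ has deficit $1$, the class $\xi=Q^1\sigma$ has deficit $0$, and the rest have negative deficit. Since $\alpha$ has odd degree, $\alpha^2=0$. An operation applied to a class of degree $l$ produces a generator only in degree at least $pl+p-2$. So a generator of weight $p^h$, with $h\geqslant2$, has degree at least $p^{h-2}(2p^2-2p-2)$, and deficit at most $2p^{h-2}$. Equality holds for $\gamma=\beta Q^{p-1}\alpha$, which has even degree.

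Consider a nonzero monomial of weight $pk$ in which the generators of weight at least $p^2$ have total weight $p^2a$. If it does not involve $\alpha$, its deficit is at most $2a\leqslant2\lfloor k/p\rfloor$. If it does, then $pa<k$, and the deficit is at most $2a+1\leqslant2\lceil k/p\rceil-1$. Both bounds are at most $\lfloor k/p\rfloor+\lceil k/p\rceil$. This value is attained by $\gamma^a$ when $k=pa$, and by $\gamma^a\alpha\xi^{b-1}$ when $k=pa+b$ with $0<b<p$.
\end{proof}

\section{The complexes $K(T)$ at odd primes}\label{s:K}

In this section $p$ is odd, $q=1$ and $\Bbbk=\Z_{(p)}$. We use Proposition~\ref{K} throughout. We also use that $H_*(W_T;\sgn)$ is a quotient of $H_*(G;\sgn)$ whenever $G\subset W_T$ has index prime to $p$.

\begin{lemma}\label{general}
Let $T$ be nonempty.
\begin{enumerate}
\item $K(T)$ is acyclic if $W_T$ is finite of order prime to $p$, or if $T$ has a component of type $\ty A_1$, $\ty H_3$ or $\ty E_7$.
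\item $\rho(K(T))\geqslant\max(3,|T|)$.
\item $H_l(K(\ty A_m))=0$ for $l<2p-3$ and $m\geqslant1$. Also $\rho(K(\ty D_m))\geqslant2p-3$ for $m\geqslant4$.
\item If $p\mid m$ then $H_3(K(\ty I_2(m)))\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $2$ is invertible, $H_0(W_T;\sgn)=0$. This gives the first case of (1). In the second case $W_T$ has a central element of sign $-1$, which acts on $H_*(W_T;\sgn)$ both as $1$ and as $-1$.

It follows that $H_l(K(T))=0$ for $l\leqslant\max(2,|T|)$, and so $\rho(K(T))\geqslant|T|$. Applying this vanishing to the proper subsets of $T$ gives $H_2(\partial C(T))=0$. Hence $H_3(C(T))\to H_3(K(T))$ is onto, which proves (2).

By Proposition~\ref{R}, the complex $C(\ty A_m)/C(\emptyset)$ has no homology below $\nu_1=2p-3$. By induction and Lemma~\ref{shuffle}, the same holds for $\partial C(\ty A_m)/C(\emptyset)$. So it holds for their quotient $K(\ty A_m)$. The projection $W(\ty D_m)\to\Sigma_m$ preserves signs and its kernel is a $2$-group. Hence $H_l(K(\ty D_m))\cong H_{l-1}(K(\ty A_{m-1}))$, which vanishes for $l\leqslant2p-3$. This proves (3).

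Finally $H_1(W(\ty I_2(m));\sgn)\cong\Z/m\otimes\Z_{(p)}$, because reflections invert the rotation subgroup.
\end{proof}

The groups of type $\ty F_4$, $\ty H_4$, $\ty E_6$ and $\ty E_8$ have orders $2^73^2$, $2^63^25^2$, $2^73^45$ and $2^{14}3^55^27$.

\begin{lemma}\label{exceptional}
\leavevmode
\begin{enumerate}
\item $\rho(K(\ty E_6))\geqslant7$.
\item $\rho(K(\ty E_8))\geqslant13$ if $p=5$, and $K(\ty E_8)$ is acyclic if $p\geqslant7$.
\item If $p=3$ or $5$, then $\rho(K(\ty H_4))\geqslant7$ and $H_7(K(\ty H_4))\cong\Z/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The rotation subgroup of $W(\ty E_6)$ is simple of order $25920$, so its first homology vanishes. Hence $H_l(K(\ty E_6))=0$ for $l\leqslant7$.

(2) The group $W(\ty E_8)$ has a reflection subgroup $\Sigma_5\times\Sigma_5$ of index prime to $5$. For $p=5$, Lemma~\ref{general}(3) gives $H_i(\Sigma_5;\sgn)=0$ for $i<3$. So $H_i(W(\ty E_8);\sgn)=0$ for $i<6$, and $H_l(K(\ty E_8))=0$ for $l\leqslant13$. For $p\geqslant7$ use the reflection subgroup of type $\ty E_7\times\ty A_1$. It has index $120$, and its sign-twisted homology vanishes.

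(3) The description of $W(\ty H_4)$ by unit quaternions shows that its quotient by $\{\pm1\}$ is $\mathrm{Alt}_5\wr C_2$, with the rotations mapping onto $\mathrm{Alt}_5\times\mathrm{Alt}_5$. So $H_*(W(\ty H_4);\sgn)$ is the $(-1)$-eigenspace of the swap on $H_*(\mathrm{Alt}_5\times\mathrm{Alt}_5)$. The $p$-local homology of $\mathrm{Alt}_5$ is $0,0,\Z/p$ in degrees $1,2,3$. Thus the homology of $K(\ty H_4)$ begins with $\Z/p$ in degree $7$.

It remains to show that $H_6(\partial C(\ty H_4))=0$. By Lemma~\ref{general}(1), the only nonempty proper subsets that can contribute have type $\ty I_2(5)$, $\ty A_2=\ty I_2(3)$ or $\ty A_3$. The group $H_6(K(\ty I_2(m)))$ is a quotient of $H_4(\Z/m)=0$. The group $H_6(K(\ty A_3))$ is a quotient of $H_3(\Sigma_3;\sgn)$ if $p=3$, and is zero if $p=5$. Finally $H_3(\Sigma_3;\sgn)=0$, because inversion acts trivially on $H_3(\Z/3)$.
\end{proof}

\begin{definition}
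A subset $U\subset S_0$ is \emph{tame} if $U_j$ is spherical for all $j$. Otherwise it is \emph{wild}.
\end{definition}

\begin{proposition}\label{wild}
If $U$ is wild, then $K(U_j)$ is acyclic for $j\geqslant6$. For $j\leqslant5$ we have $\rho(K(U_j))\geqslant\delta_p(j)$, where $\delta_p(j)$ is given by the table
\[
\begin{array}{c|ccccc}
j&0,1&2&3&4&5\\ \hline
p=3&3&4&7&7&8\\
p=5&3&7&7&8&11\\
p\geqslant7&3&2p-3&2p-2&2p-2&2p-2
\end{array}
\]
\end{proposition}

\begin{proof}
We may assume that $U_j$ is spherical. The empty set is tame, so the cases $j\leqslant1$ follow from Lemma~\ref{general}(2).

Let $j\geqslant2$, and let $T$ be the component of $U_j$ that contains $s_1$. The vertex $s_j$ is a leaf of $T$. The path $s_1,\ldots,s_j$ has unlabelled edges, and only $s_1$ can have neighbours off it. If $T$ had type $\ty A$ or $\ty B$, or type $\ty D$ with $s_j$ at the end of a longest arm, then $U$ would be tame. The classification leaves these possibilities:
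\[
\begin{array}{ll}
\ty D_m\ (m\geqslant5),\ \ty F_4\text{ or }\ty H_3,\text{ with }j=2;\quad&\ty H_4\text{ or }\ty E_6,\text{ with }j\leqslant3;\\
\ty E_7,\text{ with }j\leqslant4;&\ty E_8,\text{ with }j\leqslant5.
\end{array}
\]
In particular $j\leqslant5$. By Lemma~\ref{shuffle} we have $\rho(K(U_j))\geqslant\rho(K(T))$. Lemmas~\ref{general} and~\ref{exceptional} give the following lower bounds for $\rho(K(T))$, and they suffice in every case.
\[
\begin{array}{c|ccccc}
T&\ty D_m\ (m\geqslant5)&\ty F_4&\ty H_3,\ \ty E_7&\ty H_4,\ \ty E_6&\ty E_8\\ \hline
p=3&5&4&\infty&7&8\\
p=5&7&\infty&\infty&7&13\\
p\geqslant7&2p-3&\infty&\infty&\infty&\infty
\end{array}\qedhere
\]
\end{proof}

\section{Sequences that attain the bound}\label{s:sharp}

\begin{proposition}\label{sharp}
Let $p$ be odd, let $n\geqslant1$, and put $g=g_p(n)$. There is a sequence for which either $H_g(W_n,W_{n-1};\F_p)\neq0$, or $H_g(W_{n-1};\F_p)\to H_g(W_n;\F_p)$ is not injective.
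\end{proposition}

\begin{proof}
Write $n+1=pk+r$ with $0\leqslant r<p$. In the first and last cases of the definition of $g_p(n)$, take a sequence of type $\ty A$ with $W_n=\Sigma_{pk}$ or $W_n=\Sigma_{p(k+1)}$ respectively, and apply Proposition~\ref{R}.

For the next three cases we use the filtration of Proposition~\ref{filtration} over $\Z_{(p)}$. The pairs with $U=\emptyset$ make up the subcomplex $R_{n+1}$, which is acyclic since $r\neq0$. In each case Propositions~\ref{K} and~\ref{R} and Lemma~\ref{general}(1) show that all the remaining quotients but one are acyclic.

\emph{The case $r=1$.} Let $S_0=\{t,t'\}$, with $m_{tt'}=p$ and $m_{ts_1}=m_{t's_1}=\infty$. Then $\cE_n\simeq K(\ty I_2(p))\otimes R_{pk}$.

\emph{The case $r=2$.} Let $S_0=\{t\}$, with $m_{ts_1}=2p$. Then $\{t,s_1,s_2\}$ is not spherical, and $\cE_n\simeq K(\ty I_2(2p))\otimes R_{pk}$.

\emph{The case $p=5$, $r=4$.} Let $S_0=\{t\}$, with $m_{ts_1}=5$. The quotients for $j=0,1,2$ have the acyclic factors $K(\ty A_1)$, $R_{5k+2}$ and $K(\ty H_3)$, and $\{t\}_j$ is not spherical for $j\geqslant4$. So $\cE_n\simeq K(\ty H_4)\otimes R_{5k}$.

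In these cases Lemmas~\ref{general} and~\ref{exceptional} show that the homology of $\cE_n$ begins in degree $\nu_k+3$, $\nu_k+3$ and $\nu_k+7$ respectively. This degree is $g$, and by finite generation the homology there is nonzero mod $p$.

\emph{The case $r=3$.} Here $p\geqslant5$ and $n=pk+2$. We take coefficients in $\F_p$. Let $S_0=P\cup\{t,t'\}$, where $P$ is a path with $p-3$ vertices. Join $t$, $t'$ and one end of $P$ to $s_1$. Leave all these edges unlabelled, and set $m_{tt'}=\infty$.

For $u\in\{t,t',s_2\}$ the path $P\cup\{s_1,u\}$ has type $\ty A_{p-1}$. Let $a_u$ be the image of a fixed generator of $H_{2p-3}(\Sigma_p)$ under the corresponding embedding. The set $P\cup\{s_1,s_2,t\}$ has type $\ty D_p$. Its projection to $\Sigma_p$ identifies $t$ with $s_2$, and is an isomorphism on homology. The same holds for $t'$. Hence $a_t=a_{s_2}=a_{t'}$ in $H_*(W_2)$.

The vertices $s_3,\ldots,s_{n-1}$ generate a copy of $\Sigma_{pk}$ that commutes with $W_1$. Choose $y\in H_{\nu_k}(\Sigma_{pk})$ with nonzero image in $H_*(R_{pk})$, and put
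\[
x=(a_t-a_{t'})\times y\in H_g(W_{n-1}).
\]
An element of $\langle s_3,\ldots,s_n\rangle$ conjugates this copy of $\Sigma_{pk}$ to $\langle s_4,\ldots,s_n\rangle$, and it centralises $W_1$. The new copy commutes with $W_2$. Therefore $x$ maps to zero in $H_g(W_n)$.

To see that $x\neq0$, project to the quotient of $C(S_{n-1})$ spanned by the symbols whose support contains $P\cup\{t,s_{n-1}\}$. This kills $a_{t'}\times y$. The quotient is filtered by the complexes $K(U_j)\otimes R_{pk+1-j}$ with $U\supset P\cup\{t\}$. Such a complex is acyclic if $t'\in U$, or if $j\not\equiv1\pmod p$. It is also acyclic if $j\geqslant6$, since $U_j$ then contains the affine diagram $\widetilde{\ty E}_8$. Only $K(\ty A_{p-1})\otimes R_{pk}$ remains, and $x$ maps to $a_t\otimes y$ in its homology. The proper parabolic subgroups of $\Sigma_p$ have order prime to $p$, so $a_t$ is nonzero in $H_*(K(\ty A_{p-1}))$. Thus $x\neq0$.
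\end{proof}

\section{The Davis complex and the maps $\Theta^k$}\label{s:davis}

In this section $p$ is any prime and homology has coefficients in $\F_p$. Let $Y$ be the Thom space over $B\Sigma_p$ of the $(p-1)$-dimensional reflection representation.

\begin{theorem}\label{theta}
For every Coxeter system $(W,S)$ and every $k\geqslant1$ there is a homomorphism $\Theta^k_W\colon H_*(W)\to\widetilde H_*(D_kY)$ with the following properties.
\begin{enumerate}
\item The composite of $\Theta^k_W$ with $H_*(W_T)\to H_*(W)$ is $\Theta^k_{W_T}$, for all $T\subset S$.
\item If no subset of $S$ has type $\ty A_{p-1}^k$, then $\Theta^k_W=0$.
\item For $W=\Sigma_{pk}$, the kernel of $\Theta^k_W$ is the image of $H_*(\Sigma_{pk-1})$.
\end{enumerate}
\end{theorem}

We first construct the maps. Put $d=k(p-1)$. Let $X_k$ be a Euclidean space spanned by a root system of type $\ty A_{p-1}^k$ with unit roots. Let $G_k$ be the automorphism group of that root system, and let $N_k=\Sigma_p\wr\Sigma_k\subset G_k$. Write $o(X)$ for the orientation module, over $\F_p$, of a real vector space $X$.

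If $p=2$ then $G_k=N_k$. If $p$ is odd then $G_k=\{\pm1\}^k\rtimes N_k$, and $\{\pm1\}^k$ preserves orientation. The Thom space of $X_k$ over $BN_k$ is $D_kY$. So for every $p$ we have
\begin{equation}\label{thom}
H_{l-d}(G_k;o(X_k))\cong H_{l-d}(N_k;o(X_k))\cong\widetilde H_l(D_kY).
\end{equation}

Let $V$ be the geometric representation of $W$, and let $V_T$ be the span of the simple roots indexed by $T$. A \emph{block} is a subspace $wV_T$ where $w\in W$ and $T$ has type $\ty A_{p-1}^k$. The roots lying in a block form a root system of that type. Let $L=\bigoplus_Xo(X)$, summed over all blocks. This is a $W$-module.

The Davis complex is a contractible $W$-complex with one cell for each coset $wW_T$ with $T$ spherical; see chapters 7 and 8 of~\cite{Davis}. That cell is a Coxeter polytope spanning the subspace $wV_T$, which we call its \emph{direction}. Each face is parallel to its own direction.

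Define an equivariant cellular $d$-cochain with values in $L$ as follows. An oriented cell whose direction is a block $X$ is sent to the corresponding generator of $o(X)$. All other cells are sent to zero. The normal fan of a Coxeter polytope is cut out by the reflecting hyperplanes, so it is centrally symmetric. Hence the facets of a $(d+1)$-cell come in opposite parallel pairs, and the two members of a pair receive opposite boundary orientations. Our cochain is therefore a cocycle. It defines a class $\theta_W\in H^d(W;L)$.

\begin{definition}
The map $\Theta^k_W$ is the composite
\[
H_l(W)\xrightarrow{\ \cap\,\theta_W\ }H_{l-d}(W;L)\cong\bigoplus_{[X]}H_{l-d}(\Stab X;o(X))\longrightarrow H_{l-d}(G_k;o(X_k))
\]
followed by \eqref{thom}. The sum is over $W$-orbits of blocks, and the isomorphism is Shapiro's. The last arrow is induced by choosing isomorphisms of root systems $X\cong X_k$. It does not depend on the choices, since inner automorphisms act trivially on homology.
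\end{definition}

\begin{lemma}\label{transfer}
Suppose that $W$ is finite and acts transitively on the blocks, and let $X$ be a block. Then $\Theta^k_W(x)$ is the image of $\tr(x)\cap e(X)$. Here $\tr$ is the transfer to $\Stab X$, and $e(X)\in H^d(\Stab X;o(X))$ is the Euler class.
\end{lemma}

\begin{proof}
The Shapiro isomorphism is the transfer followed by the projection $L\to o(X)$. So it sends $x\cap\theta_W$ to $\tr(x)\cap\theta_X$, where $\theta_X$ is the $X$-component of the restriction of $\theta_W$.

The Davis complex is now a single polytope in $V$. Project it orthogonally to $X$. Suppose that a face contains a point of $X^\perp$. The smallest face containing that point is preserved by the reflections in the roots of $X$, so its direction contains $X$. Thus the image of the $(d-1)$-skeleton misses $0$, and so does the image of any $d$-cell whose direction is not $X$. A $d$-cell with direction $X$ has its barycentre in $X^\perp$, and is mapped by a translation onto a neighbourhood of $0$. Hence $\theta_X$ is the pullback of the equivariant Thom class of $X$, that is, $\theta_X=e(X)$.
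\end{proof}

\begin{proof}[Proof of Theorem~\ref{theta}]
The Davis complex of $W_T$ is a subcomplex of that of $W$. On it the cocycle for $W$ restricts to the cocycle for $W_T$, followed by the inclusion of coefficient modules. This proves (1). In the situation of (2) we have $L=0$.

For (3), consider the algebras
\[
\cN=\bigoplus_{k\geqslant0}H_*(N_k)=\bigoplus_{k\geqslant0}\widetilde H_*(D_k(B\Sigma_{p+})),
\qquad
\cT=\bigoplus_{k\geqslant0}\widetilde H_*(D_kY).
\]
The zero section $B\Sigma_{p+}\to Y$ induces an algebra map $\zeta\colon\cN\to\cT$. Under \eqref{thom} it is the cap product with $e(X_k)$.

The sphere of the reflection representation of $\Sigma_p$ has stabilizers of order prime to $p$, and its quotient is a simplex. So its Borel construction has the homology of a point. Hence the zero section is an isomorphism on homology in positive degrees, and kills the class $z_0$ of a point. By Theorem~\ref{free}, the map $\zeta$ has a multiplicative section $\iota$ that preserves degree and weight. Moreover $\ker\zeta$ is the ideal generated by the classes $Q^Iz_0$. These come from the subgroups $\Sigma_j\subset N_j$, $j\geqslant1$, that permute the factors.

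The blocks of $\Sigma_{pk}$ correspond to the partitions of $pk$ letters into $k$ sets of size $p$. They form one orbit, with stabilizer $N_k$. Lemma~\ref{transfer} gives
\[
\Theta^k(x)=\zeta(\tr x)\qquad\text{for }x\in H_*(\Sigma_{pk}).
\]
If $i+j=k$, then the blocks of $\Sigma_{pi}\times\Sigma_{pj}$ also form one orbit, with stabilizer $N_i\times N_j$. So (1) and Lemma~\ref{transfer} give $\Theta^k(xx')=\zeta(\tr x\cdot\tr x')=\Theta^i(x)\Theta^j(x')$. By (1) and (2), the map $\Theta^k$ kills the image of $H_*(\Sigma_{pk-1})$. The $\Theta^k$ therefore define an algebra map $\Theta\colon\cQ\to\cT$. We must show that it is injective.

The inclusions $N_k\subset\Sigma_{pk}$ give an algebra map $\pi\colon\cN\to\cQ$. The subgroup $\Sigma_j\subset N_j$ has $p$ orbits of size $j$, so it is conjugate into $(\Sigma_j)^p\subset\Sigma_{pj}$. Consequently $\pi(\ker\zeta)$ consists of decomposable elements. For $x\in H_*(\Sigma_{pk})$ with $k\geqslant1$ we obtain
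\[
\pi\iota\Theta(x)=\pi\iota\zeta(\tr x)\equiv\pi(\tr x)=[\Sigma_{pk}:N_k]\,x
\]
modulo decomposables in $\cQ$. The index $(pk)!/((p!)^kk!)$ is prime to $p$. So the algebra endomorphism $\pi\iota\Theta$ of $\cQ$ is surjective on indecomposables, and hence surjective. It preserves weight and degree, and $\cQ$ is finite-dimensional in each bidegree, so it is bijective. Thus $\Theta$ is injective.
\end{proof}

\section{Completion of the proof}\label{s:completion}

\begin{proof}[Proof of the main theorem]
For (1), the universal coefficient theorem reduces us to $M=\Z_{(p)}$. So we take $q=1$ and $\Bbbk=\Z_{(p)}$, and show that $\rho(\cE_n)\geqslant g_p(n)$. We apply Proposition~\ref{criterion} with $\cU$ the family of tame subsets.

Each difference $\nu_{k+1}-\nu_k$ is $2p-3$ or $2p-2$. Inspecting the definition of $g_p$, we find that
\begin{align}
g_p(n)&\leqslant\nu_{\lceil(n+1)/p\rceil},\label{tamebound}\\
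g_p(pk+j)&\leqslant\nu_k+\delta_p(j)\qquad(0\leqslant j\leqslant5).\label{wildbound}
\end{align}

Let $U$ be tame. By the classification, the groups $W_{U_j}$ are products of a fixed finite group $G$ with the successive terms of the series $\ty A$, $\ty B$ or $\ty D$. Here we allow $\ty A_0$, $\ty B_1$, $\ty D_2$ and $\ty D_3$. The projections of the last two series onto symmetric groups have $2$-groups as kernels. So on $p$-local homology, $W_{U_{n-1}}\to W_{U_n}$ is identified with $G\times\Sigma_{m-1}\to G\times\Sigma_m$ for some $m\geqslant n+1$. By Proposition~\ref{R}, this is an isomorphism in degrees below $\nu_{\lceil m/p\rceil}$. With \eqref{tamebound}, this gives the first hypothesis of Proposition~\ref{criterion}.

Let $U$ be wild. By Propositions~\ref{R} and~\ref{wild}, the sum $\rho(K(U_j))+\rho(R_{n-j})$ is infinite unless $j\leqslant5$ and $n-j=pk$ for some $k$. In that case it is at least $\delta_p(j)+\nu_k$. With \eqref{wildbound}, this gives the second hypothesis, and (1) follows.

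For (2), take the sequence given by Proposition~\ref{sharp}. By (1), stabilization is injective in degree $g_p(n)-1$. So if the relative homology is nonzero in degree $g_p(n)$, stabilization is not surjective in that degree. Otherwise it is not injective there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
We have $\nu_k-\lambda_ppk=2k/p-\lfloor k/p\rfloor-\lceil k/p\rceil$, which lies strictly between $-1$ and $1$. Since $\lambda_p<2$, each of the four cases in the definition gives $g_p(n)>\lambda_p(n+1)-2$. This proves the first claim.

For the second it suffices to check that $g_p(n)>10n/9$ for every odd $p$. If $p=3$, this follows from $\nu_k\geqslant(10k-1)/3$. If $p\geqslant5$ and $n\geqslant2$, it follows from the previous inequality and $\lambda_p\geqslant38/25$. Finally $g_p(1)=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{every}]
By section~\ref{s:sym} we have $m=pk$ for some $k$. Suppose that $S_n$ contains a subset of type $\ty A_{p-1}^k$. That subset omits at least one of any $p$ consecutive vertices among $s_1,\ldots,s_n$. So
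\[
k(p-1)\leqslant c+n-\lfloor n/p\rfloor\leqslant c+(p-1)(n+1)/p,
\]
and hence $m\leqslant2c+n+1$. It follows that there is no such subset for $n_0=m-2c-2\geqslant0$, and $\Theta^k$ vanishes on $H_l(W_{n_0})$.

On the other hand, $W_{m-1}$ contains $\Sigma_m=\langle s_1,\ldots,s_{m-1}\rangle$. By Theorem~\ref{theta}, the map $\Theta^k$ does not vanish on $H_l(W_{m-1})$. So $H_l(W_{n_0})\to H_l(W_{m-1})$ is not surjective, and one of the stabilization maps with $n_0<n\leqslant m-1$ is not surjective either.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{slope}]
The upper bound is Corollary~\ref{linear} for odd $p$, and Hepworth's theorem for $p=2$. For the lower bound, put $\nu_k=k$ when $p=2$. Given large $l$, choose the largest $k$ with $\nu_k\leqslant l$, so that $pk=l/\lambda_p+O(1)$. By section~\ref{s:sym}, stabilization into $\Sigma_{pk}$ is not surjective in degree $\nu_k$. Theorem~\ref{every} gives $n(l)\geqslant pk-2c-1$.
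\end{proof}

\begin{proof}[Proof of Corollary~\ref{inject}]
Let $x\in H_l(\Sigma_m;\F_p)$ be nonzero, with $l>0$. The least $m'$ such that $x$ comes from $\Sigma_{m'}$ has the form $pk$ with $k\geqslant1$. By Theorem~\ref{theta}, the map $\Theta^k_W$ is nonzero on the image of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hecke}]
Let $\Bbbk$ and $q$ be arbitrary. Theorem~1.1 of~\cite{HepHecke} states that stabilization from type $\ty A_{m-2}$ to type $\ty A_{m-1}$ is an isomorphism on $\Tor_l$ for $2l\leqslant m-1$. Thus $\rho(R_m)\geqslant\lceil m/2\rceil$ for all $m\geqslant0$.

Apply Proposition~\ref{criterion} with $\cU=\{\emptyset\}$ and $d=\lceil(n+1)/2\rceil$. The first hypothesis is the bound on $\rho(R_{n+1})$. For the second, let $U$ be nonempty. Then $\rho(K(U_j))\geqslant1$, since $\partial C(U_j)\to C(U_j)$ is an isomorphism on $H_0$. Also $\rho(K(U_j))\geqslant j$, by Proposition~\ref{K} and because $|U_j|\geqslant j+1$. Therefore
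\[
\rho(K(U_j))+\rho(R_{n-j})\geqslant\max(1,j)+\lceil(n-j)/2\rceil\geqslant d .
\]
So stabilization is an isomorphism for $l<d$, that is, for $2l\leqslant n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aki} T.~Akita, \emph{A vanishing theorem for the $p$-local homology of Coxeter groups}, Bull. Lond. Math. Soc. 48 (2016); arXiv:1406.0915.

\bibitem{Boyd} R.~Boyd, \emph{Homological stability for Artin monoids}, Proc. Lond. Math. Soc. 121 (2020).

\bibitem{BMMS} R.~R. Bruner, J.~P. May, J.~E. McClure and M.~Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{CLM} F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{Davis} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{Deo} V.~V. Deodhar, \emph{On some geometric aspects of Bruhat orderings II}, J. Algebra 111 (1987).

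\bibitem{EG} J.~Ebert and J.~Giansiracusa, \emph{Pontrjagin--Thom maps and the homology of the moduli stack of stable curves}, Math. Ann. 349 (2011).

\bibitem{GKRW} S.~Galatius, A.~Kupers and O.~Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem{Hep} R.~Hepworth, \emph{Homological stability for families of Coxeter groups}, Algebr. Geom. Topol. 16 (2016), 2779--2811; arXiv:1502.03128.

\bibitem{HepHecke} R.~Hepworth, \emph{Homological stability for Iwahori--Hecke algebras}, J. Topol. 15 (2022); arXiv:2006.04252.

\bibitem{Hum} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{KP} D.~S. Kahn and S.~B. Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. 78 (1972).

\bibitem{Kit} N.~Kitchloo, \emph{Stability phenomena for Kac--Moody groups}, arXiv:2602.08175.

\bibitem{Kra} M.~Krannich, \emph{Homological stability of topological moduli spaces}, Geom. Topol. 23 (2019); arXiv:1710.08484.

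\bibitem{Mat} A.~Mathas, \emph{A $q$-analogue of the Coxeter complex}, J. Algebra 164 (1994).

\bibitem{Mos} I.~Moselle, \emph{Homological stability for Iwahori--Hecke algebras of type B}, arXiv:2211.06230.

\bibitem{Nak1} M.~Nakaoka, \emph{Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. 71 (1960).

\bibitem{Nak2} M.~Nakaoka, \emph{Homology of the infinite symmetric group}, Ann. of Math. 73 (1961).

\end{thebibliography}

\end{document}
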